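# Inquest SGD: Byzantine-Robust Distributed SGD with Optimal Complexity and an Additive Cost of Robustness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study nonconvex stochastic optimization with $n$ workers, up to $q=\delta n$ of which are Byzantine and send arbitrary messages. In the best known guarantees, Byzantine workers multiply the leading term, so that for constant $\delta$ more workers bring no speedup. We prove that this loss is avoidable. For $\delta\le 1/64$ and small $\varepsilon$, the optimal number of stochastic gradients per worker, among all randomized methods, is
$$\Theta\left(\frac{L\Delta\sigma^2}{n\varepsilon^2}+\frac{\delta\sigma^2}{\varepsilon}\right).$$
The upper bound is attained by a new method, Inquest SGD. It also allows unbiased compression and arbitrary computation and communication times. In that setting it needs $O(L\Delta/\varepsilon+q)$ iterations, each lasting a constant multiple of the equilibrium time of Shadowheart SGD with $O(q)$ workers removed.

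## 1 Introduction

Our problem is
$$\min_{x\in\mathbb R^d}\ f(x):=\mathbb E_\xi[f(x;\xi)],$$
and the goal is a random point $\hat x$ with $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon$. The system is as follows.

(a) There are $n$ workers and a trusted server. The server knows the sender of each message and broadcasts at no cost.

(b) An *honest* worker $i$ needs at most $h_i>0$ seconds to compute a stochastic gradient and at most $\tau_i>0$ seconds to send a compressed vector. These bounds are known.

(c) An unknown set of at most $q\ge1$ workers, fixed before the run, is *Byzantine*. They may collude, stay silent or send anything. They see everything that has happened so far, including the honest messages of the current iteration.

**Assumption 1.1.** The function $f$ is $L$-smooth, and $f(x^0)-\inf f\le\Delta$.

**Assumption 1.2.** For all $x$, $\mathbb E[\nabla f(x;\xi)]=\nabla f(x)$ and $\mathbb E\|\nabla f(x;\xi)-\nabla f(x)\|^2\le\sigma^2$, where $\sigma>0$.

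**Assumption 1.3.** The compressors satisfy $\mathbb E[\mathcal C(u)]=u$ and $\mathbb E\|\mathcal C(u)-u\|^2\le\omega\|u\|^2$. Every sample and every compressor of an honest worker is drawn independently of the past and of the others.

The case $\omega=0$ means no compression. We write $\delta:=q/n$ and $\kappa:=L\Delta/\varepsilon$. A method *solves the problem in expected time $T$* if, for every admissible instance and adversary, it meets the accuracy goal and its expected running time is at most $T$.

We ask whether Byzantine workers must slow down every iteration, or whether their total cost can be paid once. Table 1 gives the answer in the classical synchronous setting.

**Table 1.** Stochastic gradients per worker for equal speeds, no compression and $\sigma^2\ge n\varepsilon$. Only leading terms are shown for earlier work.

| Method | Complexity | Remark |
|---|---|---|
| Minibatch SGD | $\frac{L\Delta\sigma^2}{n\varepsilon^2}$ | only for $q=0$ |
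| Robust aggregation with momentum (Karimireddy et al., 2021; Shi et al., 2025) | $\left(\frac1n+\delta\right)\frac{L\Delta\sigma^2}{\varepsilon^2}$ | |
| SafeguardSGD (Allen-Zhu et al., 2021) | $\left(\frac1n+\delta^2\right)\frac{L\Delta\sigma^2}{\varepsilon^2}$ | bounded noise, up to logarithms |
| **Inquest SGD** (Corollary 5.3) | $\frac{L\Delta\sigma^2}{n\varepsilon^2}+\frac{\delta\sigma^2}{\varepsilon}$ | $\delta\le1/64$ |
| **Lower bound** (Corollary 5.3) | $\frac{L\Delta\sigma^2}{n\varepsilon^2}+\frac{\delta\sigma^2}{\varepsilon}$ | all randomized methods |

## 2 Related Work

### 2.1 All workers are honest

Every randomized method needs $\Omega(L\Delta\sigma^2/\varepsilon^2)$ stochastic gradients in total, provided that $\varepsilon\le cL\Delta$ and the dimension is large (Arjevani et al., 2023). Tyurin and Richtárik (2023) found the optimal time for unequal computation speeds.

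We build on Shadowheart SGD (Tyurin et al., 2024), which adds compression. It gives all workers a common time budget $t$. Worker $i$ averages $b_i=\lfloor t/h_i\rfloor$ stochastic gradients and sends $m_i=\lfloor t/\tau_i\rfloor$ independent compressions of that average. The mean of these messages is unbiased, with variance at most $(\|\nabla f(x)\|^2+\varepsilon)/\lambda_i(t)$, where
$$\lambda_i(t):=\left(\frac{\omega}{m_i}+\frac{\omega\sigma^2}{b_im_i\varepsilon}+\frac{\sigma^2}{b_i\varepsilon}\right)^{-1},\qquad \lambda_i(t):=0\ \text{ if } b_im_i=0. \tag{1}$$
We call $\lambda_i(t)$ the *precision* of worker $i$. Weighting by precision makes precisions add, and a total precision of one gives convergence in $O(\kappa)$ iterations. The budget that achieves this is their *equilibrium time*. We denote it by $t^*(I)$ for a set of workers $I$.

**Fact 2.1** (Tyurin et al., 2024).

1. $\sum_{i\in I}\lambda_i(t^*(I))\ge1$.
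2. There is an absolute $c>0$ such that the following holds when $\varepsilon\le cL\Delta/(\omega+1)$. For every centralized zero-respecting method using the workers $I$, there is an instance with a Rand$K$ compressor on which, with probability at least $1/2$, all points produced within $c\kappa\,t^*(I)$ seconds satisfy $\|\nabla f\|^2>2\varepsilon$.

Here *centralized* means that gradients are evaluated only at points chosen by the server. *Zero-respecting* means that a party uses only coordinates it has seen to be nonzero. Part 2 is the probability form established in the proof of their lower bound.

### 2.2 Some workers are Byzantine

Most methods replace the average by a robust aggregator, for example a median of group means (Chen et al., 2017). Karimireddy et al. (2021) combine such aggregators with worker momentum. Shi et al. (2025) prove matching bounds for methods that use a robust aggregator as a black box. Alistarh et al. (2018) and Allen-Zhu et al. (2021) monitor running sums of each worker's gradients. Compression is treated by Gorbunov et al. (2023) and asynchrony by Dahan and Levy (2024).

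Gorbunov et al. (2022) make the Byzantine term lower order in a stronger model, where workers can recompute each other's gradients from public data and seeds. Such checks are unavailable here. To our knowledge, the optimal nonconvex complexity without them was open.

The closest work in spirit is on online robust mean estimation. Kane et al. (2024) show that a fixed set of corrupted sensors has limited total influence over many rounds, at the cost of a logarithmic factor. Detecting a coalition from its correlations over time was used for Byzantine agreement by King and Saia (2016) and Huang et al. (2023). We also borrow the regret view of spectral filtering (Hopkins et al., 2020), the log-determinant regularizer (see Christiano, 2014), and the accept-or-reject step control of probabilistic line search (Cartis and Scheinberg, 2018).

## 3 Summary of Contributions

♠ We develop Inquest SGD, which solves the problem in expected time $O\big((\kappa+q)\,t^*_{32q}\big)$. Here $t^*_r$ is the equilibrium time after the worst removal of $r$ workers (Definition 4.1).

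♣ We prove that the total estimation error caused by $q$ Byzantine workers is worth only $O(q)$ iterations (Lemma 4.2). The bound has no logarithmic factors. It holds for adaptively chosen points and for noise of unknown scale with only two moments.

♦ We determine the optimal complexity in the synchronous setting, among all randomized methods (Corollary 5.3). It improves the $(1/n+\delta)$ bound of Table 1 by a factor of order $\min\{q,\kappa\}$.

♥ For compression and arbitrary times, we obtain the lower bound $\Omega(\kappa\,t^*_q)$ for centralized zero-respecting methods. When $q\le\kappa$, our upper bound differs from it only by constant factors in the time and in the number of removed workers.

## 4 Development of Inquest SGD

The idea we take from Shadowheart SGD is that *constant total precision per iteration is enough*. Its estimator is unbiased, but at this precision unbiasedness is not needed. It suffices that the squared error be a small fraction of $\|\nabla f\|^2+\varepsilon$ on average over the run.

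A median of $\Theta(q)$ groups needs constant precision in each group, hence total precision $\Theta(q)$. We keep the total precision constant. Each group is then too noisy to be judged in one iteration, and we must collect evidence across iterations.

**Definition 4.1** (Robust equilibrium time). For $0\le r<n$, let
$$t^*_r:=\min\Big\{t>0:\ \sum_{i\notin B}\lambda_i(t)\ge1\ \text{ for all } B\subseteq[n] \text{ with } |B|=r\Big\}.$$

The server splits the workers into $M:=32q$ groups and maintains three objects.

- A *test matrix* $P$ learns which groups deviate together. It lies in
$$\mathcal P:=\{P\in\mathbb R^{M\times M}:\ P\succeq I,\ \ P_{jj}\le2\ \ \forall j,\ \ \operatorname{tr}P\le M+q\}.$$
- A *score* $z_j$ records the contribution of group $j$ to the test. Groups with high scores are suspended.
- A *scale* $s$ tracks the noise level, which under compression grows with the unknown gradient norm.

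We use the trace inner product and the log-determinant divergence
$$D(X,Y):=\langle Y^{-1},X\rangle-M-\ln\det(Y^{-1}X).$$

**Algorithm 1** (Inquest SGD)

1. Set $t=80000\,t^*_{32q}$ and $K=\lceil8\kappa+8000q\rceil$. Sort the workers by decreasing $\lambda_i(t)$ and deal them cyclically into $M$ groups.
2. Initialize $x=x^0$, $s=\varepsilon$, $z=0$, $P=I$, and an empty list $\mathcal X$.
3. While $\mathcal X$ has fewer than $K$ entries:
   - **Collect.** Broadcast $x$ and wait $2t$ seconds. Each worker with $\lambda_i(t)>0$ sends $m_i$ compressions of the mean of $b_i$ stochastic gradients. Missing messages count as zero. Let $v_i$ be the mean of the messages of worker $i$. Let $y_j$ be the average of the $v_i$ in group $j$ with weights proportional to $\lambda_i(t)$.
   - **Test.** Set $S=\{j:z_j<3\}$ and $g=\frac1{|S|}\sum_{j\in S}y_j$. Let $R$ have columns $r_j=(y_j-g)/M$ for $j\in S$ and $r_j=0$ otherwise. Set $G=R^\top R$, $\ell=\langle P,G\rangle$ and $N=\max\{s,\ell\}$.
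   - **Step.** If $\ell\le s$, *accept*: append $x$ to $\mathcal X$ if $s=\varepsilon$, then set $x\leftarrow x-\frac{\varepsilon}{Ls}g$ and $s\leftarrow\max\{\varepsilon,s/2\}$. Otherwise *reject* and set $s\leftarrow2s$.
   - **Score.** Set $\pi_j=(PG)_{jj}/N$ and $z_j\leftarrow\max\{0,z_j+\pi_j\}$ for all $j$. If at least $8q$ scores are now at least $3$, *reset* $z\leftarrow0$.
   - **Learn.** Set $P\leftarrow\arg\min_{X\in\mathcal P}\big\{D(X,P)-\frac1{2N}\langle G,X\rangle\big\}$.
4. Return a uniformly random entry $\hat x$ of $\mathcal X$.

After forming the $y_j$, the server needs $O(q^2d)$ operations and one convex program over $M\times M$ matrices. As usual, we do not count server computation in the running time.

To bias $g$, the Byzantine groups must deviate together. The matrix $P$ learns this pattern, so further attacks raise $\ell$ and the attackers' scores. Honest groups can also gain score, by chance or by being framed, and resets bring them back. The next lemma makes this precise.

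Superscript $k$ denotes the values used in iteration $k$, before any update. Put $\mu^k:=\nabla f(x^k)$, $e^k:=g^k-\mu^k$ and $\beta:=1/80000$.

**Lemma 4.2** (Amortized error). Let $\nu$ be a bounded stopping time, meaning that the event $\{k<\nu\}$ is determined before iteration $k$. Define $A,E,V\ge0$ by
$$A^2=\mathbb E\sum_{k<\nu}\frac{\ell^k}{N^k},\qquad E^2=\mathbb E\sum_{k<\nu}\frac{\|e^k\|^2}{N^k},\qquad V^2=\beta\,\mathbb E\sum_{k<\nu}\frac{\|\mu^k\|^2+\varepsilon}{s^k}.$$
Then $A^2+E^2\le1000\,(V^2+q)$.

The term $V^2$ comes from honest noise. The number of Byzantine workers enters once, however long the run is.

**Theorem 4.3.** Let Assumptions 1.1–1.3 hold and $n>32q$. Against every adversary, Algorithm 1 makes at most $2K$ iterations in expectation and satisfies $\mathbb E\|\nabla f(\hat x)\|^2\le\varepsilon$.

Each iteration lasts $2t$ seconds, which gives the time complexity.

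**Corollary 4.4.** Inquest SGD solves the problem in expected time
$$O\left(\Big(\frac{L\Delta}{\varepsilon}+q\Big)\,t^*_{32q}\right). \tag{2}$$

## 5 Lower Bound

The first term of (2) cannot be avoided, because Byzantine workers can stay silent. The second term reflects their ability to imitate honest workers of a different problem. The proofs are in Appendix D.

**Theorem 5.1.** There is an absolute $c>0$ such that, if $q<n$ and $\varepsilon\le cL\Delta/(\omega+1)$, every centralized zero-respecting method needs expected time at least $c\kappa\,t^*_q$.

**Theorem 5.2.** Let $q<n$, $h_1\le\dots\le h_n$ and $\varepsilon\le\min\{L\Delta/8,\sigma^2/16\}$. Even with free communication and $d=1$, every randomized method needs expected time at least
$$\frac{q\sigma^2}{1024\,\varepsilon}\Big(\sum_{i>q/2}\frac1{h_i}\Big)^{-1}.$$

Theorem 5.1 is a direct consequence of Fact 2.1. Theorem 5.2 adapts the standard two-point argument for Huber contamination (see Chen et al., 2018).

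**Corollary 5.3.** Let $\omega=0$, $h_i=1$, $\tau_i\le1$, $\delta\le1/64$ and $\varepsilon\le\min\{cL\Delta,\sigma^2/n\}$, with $c>0$ an absolute constant. In the worst case over the dimension, the optimal expected time among all randomized methods is
$$\Theta\left(\frac{L\Delta\sigma^2}{n\varepsilon^2}+\frac{\delta\sigma^2}{\varepsilon}\right).$$
Inquest SGD attains it, using this many stochastic gradients per honest worker and $O(\kappa+q)$ communication rounds in expectation.

## 6 Robust Equilibrium Time

### 6.1 Calculation

To check a budget $t$, compute the precisions (1), drop the $r$ largest and sum the rest. The sum is nondecreasing in $t$, so bisection applies. For an integer $a\ge1$, multiplying $t$ by $a$ multiplies $b_i$ and $m_i$ by at least $a$. Hence
$$\lambda_i(at)\ge a\,\lambda_i(t). \tag{3}$$

### 6.2 Examples

Both examples assume $n\ge64q$.

**Example 6.1** (Equal workers). If $h_i=h$ and $\tau_i=\tau$, then $t^*_{32q}\le2t^*_q$ by (3). By (1), the bound (2) becomes
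$$O\left((\kappa+q)\max\Big\{h,\ \tau,\ \frac{\omega\tau}{n},\ \frac{h\sigma^2}{n\varepsilon},\ \sqrt{\frac{\omega\tau h\sigma^2}{n\varepsilon}}\Big\}\right).$$
For $q\le\kappa$, this is the complexity of Shadowheart SGD with no Byzantine workers.

**Example 6.2** (Polynomially slower workers). Let $h_i=hi^a$ and $\tau_i=\tau i^a$ for a fixed $a\ge0$. Map each $i\in(q,32q]$ to $i'=i+31q\le32i$, and each $i>32q$ to $i'=i$. Then $\lambda_{i'}(32^at)\ge\lambda_i(t)$, and each $i'$ is used at most twice. By (3), $t^*_{32q}\le2\cdot32^a\,t^*_q$. So (2) matches Theorem 5.1 when $q\le\kappa$.

## 7 Comparison with Baselines

**Robust aggregation.** In the setting of Table 1, the bound of Karimireddy et al. (2021) is of order $\kappa q\cdot\sigma^2/(n\varepsilon)$, while ours is $(\kappa+q)\cdot\sigma^2/(n\varepsilon)$. For constant $\delta$ and $\kappa\ge n$, Inquest SGD saves a factor of order $n$ over both robust baselines in the table.

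**Earlier lower bounds.** The lower bounds of Karimireddy et al. (2021) and Shi et al. (2025) concern permutation-invariant methods and black-box aggregators, respectively. Inquest SGD belongs to neither class, since it follows pairs of identified groups over time.

### 7.1 What remains open

We do not reach the largest possible fraction $\delta<1/2$, and we have not optimized the constants. For very irregular speeds, $t^*_{32q}$ can be much larger than $t^*_q$. The additive term in (2) is proved necessary only when gradient computation dominates the cost of an iteration. Finally, all honest workers here sample from the same distribution.

## Appendix A: The Group Estimates

Call a group *clean* if all its workers are honest. Let $H$ be the set of clean groups and $B$ its complement, so $|B|\le q$. Write $\mathbb E_k$ for expectation conditional on everything before iteration $k$.

**Lemma A.1.** Given the past, the vectors $\zeta_j:=y_j^k-\mu^k$ for $j\in H$ are independent and have mean zero. Moreover,
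$$\mathbb E_k\|\zeta_j\|^2\le\beta M\big(\|\mu^k\|^2+\varepsilon\big).$$

*Proof.* An honest worker finishes within $b_ih_i+m_i\tau_i\le2t$ seconds. Its estimate $v_i$ is unbiased. Conditioning on its minibatch gives
$$\mathbb E_k\|v_i-\mu^k\|^2\le\frac{\sigma^2}{b_i}+\frac{\omega}{m_i}\Big(\|\mu^k\|^2+\frac{\sigma^2}{b_i}\Big)\le\frac{\|\mu^k\|^2+\varepsilon}{\lambda_i(t)}.$$
By independence, the variance of $y_j$ is at most $\|\mu^k\|^2+\varepsilon$ divided by the total precision of group $j$.

By (3) and the choice of $t$, the workers of rank greater than $M$ have total precision at least $1/\beta$. Group $j$ contains the ranks $j+lM$ for $l\ge0$. The precision at rank $j+lM$ is at least the average precision over the ranks in $((l+1)M,(l+2)M]$, where missing ranks count as zero. Summing over $l$ shows that every group has precision at least $1/(\beta M)$. ∎

## Appendix B: Proof of Lemma 4.2

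We may assume $V<\infty$. We omit the superscript $k$, and sums without an index run over $k<\nu$. The quantities $x,s,z,S,P$ are determined before the iteration starts. We repeatedly use $N\ge s$ and $\ell=\|RP^{1/2}\|_F^2\le N$.

**Step 1: the test matrix learns the coalition.** We claim that on every run,
$$\sum\frac{\|R\mathbf 1_B\|^2}{N}\le1.4\sum\frac{\ell}{N}+2q. \tag{4}$$

Let $P^*:=I+\mathbf 1_B\mathbf 1_B^\top$, which lies in $\mathcal P$, and let $P^+$ be the updated matrix. The optimality condition for $P^+$ and the three-point identity for $D$ give
$$\frac{\langle G,P^*\rangle}{2N}\le D(P^*,P)-D(P^*,P^+)+\Big[\frac{\langle G,P^+\rangle}{2N}-D(P^+,P)\Big].$$

Put $Y:=P^{1/2}GP^{1/2}/(2N)$. Then $Y\succeq0$ and $\operatorname{tr}Y=\ell/(2N)\le1/2$. With $Q:=P^{-1/2}P^+P^{-1/2}$, the bracket equals
$$M-\langle I-Y,Q\rangle+\ln\det Q.$$
Over $Q\succ0$, this is maximized at $Q=(I-Y)^{-1}$, with value $-\ln\det(I-Y)$. Since $-\ln(1-u)\le1.4u$ on $[0,1/2]$, the bracket is at most $0.7\,\ell/N$.

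Now sum over the iterations. We have $D(P^*,I)=|B|-\ln(1+|B|)\le q$ and $\langle G,P^*\rangle\ge\|R\mathbf 1_B\|^2$, which proves (4).

**Step 2: the test controls the error.** Let $S_H:=S\cap H$. The reset rule ensures that fewer than $8q$ groups are suspended, so $|S_H|\ge23q$. For $j\in S_H$ we have $r_j=(\zeta_j-e)/M$. The columns of $R$ sum to zero, and therefore
$$\frac{|S_H|}{M}\,e=\frac1M\sum_{j\in S_H}\zeta_j+R\mathbf 1_B.$$
By Lemma A.1, the first term on the right has conditional second moment at most $\beta(\|\mu\|^2+\varepsilon)$. Divide by $\sqrt N$ and apply Minkowski's inequality with respect to $\mathbb E\sum$. Using (4), we get
$$E\le\frac{32}{23}\Big(V+\sqrt{1.4A^2+2q}\Big)\le1.7A+1.4V+2\sqrt q. \tag{5}$$

**Step 3: clean groups receive little score.** For $a\in\mathbb R^M$, let $D_a$ be the diagonal matrix with diagonal $a$. Then
$$\langle a,\pi\rangle=\frac1N\big\langle RD_aP^{1/2},RP^{1/2}\big\rangle,\qquad |\langle a,\pi\rangle|\le\frac{\sqrt\ell}{N}\,\|RD_aP^{1/2}\|_F. \tag{6}$$
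Taking $a=\mathbf 1$ gives $\sum_j\pi_j=\ell/N$. Taking a unit coordinate vector gives $\pi_j^2\le P_{jj}\|r_j\|^2\ell/N^2$. Since $P\succeq I$, we have $\sum_j\|r_j\|^2=\operatorname{tr}G\le\ell$. Hence
$$\|\pi\|^2\le2\ell/N\le2,\qquad\text{and }\pi_j=0\text{ for }j\notin S. \tag{7}$$

Now let $a\in[0,1]^M$ be supported on $S_H$ and determined before the iteration. Let $W$ have columns $\zeta_j$ for $j\in S_H$ and zero columns otherwise. Then $RD_a=(WD_a-ea^\top)/M$, so
$$\|RD_aP^{1/2}\|_F\le\frac{\|WD_aP^{1/2}\|_F}{M}+\frac{\|e\|\sqrt{a^\top Pa}}{M}.$$
For the first term, independence removes all cross terms:
$$\mathbb E_k\|WD_aP^{1/2}\|_F^2=\sum_{j\in S_H}a_j^2P_{jj}\,\mathbb E_k\|\zeta_j\|^2\le2\beta M^2(\|\mu\|^2+\varepsilon).$$
For the second term, $P-I\succeq0$ has trace at most $q$. Thus $a^\top Pa\le(1+q)M\le M^2/16$.

Combining these bounds with (6) and the Cauchy–Schwarz inequality, every such sequence of vectors $a$ satisfies
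$$\mathbb E\sum\langle a,\pi\rangle\le U:=A\,(1.5V+E/4). \tag{8}$$

**Step 4: resets are rare.** Let $Z$ be the expected number of resets, and consider $\Phi:=\sum_{j\in H}z_j^2$. Take $a_j=z_j/3$ for $j\in S_H$ and $a_j=0$ otherwise. A score update increases $\Phi$ by at most $6\langle a,\pi\rangle+\|\pi\|^2$.

At a reset, at least $7q$ clean groups have score at least $3$, so $\Phi$ drops by at least $63q$. Since $\Phi$ starts at zero and is nonnegative, (7) and (8) give
$$63qZ\le6U+2A^2. \tag{9}$$

**Step 5: Byzantine groups can absorb only a bounded score.** A score changes only while it is below $3$, so by (7) it never exceeds $3+\sqrt2\le4.5$. Each update raises $z_j$ by at least $\pi_j$. Hence the sum of $\pi_j$ over any period between resets is at most $4.5$.

Split $\ell/N=\sum_j\pi_j$ between $S_H$ and $B$. Applying (8) with $a=\mathbf 1_{S_H}$, and then (9), we obtain
$$A^2\le U+4.5q(1+Z)\le\frac{10}{7}U+\frac17A^2+4.5q.$$
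Thus $A^2\le\frac53U+5.25q$. By (5), $U\le A(0.425A+1.85V+0.5\sqrt q)$. Substituting and rearranging gives
$$A^2\le A(10.6V+2.9\sqrt q)+18q.$$
Therefore $A\le11V+8\sqrt q$, and (5) gives $E\le21V+16\sqrt q$. By the Cauchy–Schwarz inequality,
$$A^2+E^2\le(11^2+8^2+21^2+16^2)(V^2+q)\le1000(V^2+q).\qquad∎$$

## Appendix C: Proof of Theorem 4.3

Fix an integer $J$. Let $\nu$ be the minimum of $J$ and the total number of iterations. Define
$$u_k:=\frac{\|\mu^k\|^2}{s^k},\qquad \eta_k:=\frac{\|e^k\|^2}{N^k}.$$

**Descent.** In an accepted iteration, $N^k=s^k$ and the stepsize is $\gamma=\varepsilon/(Ls^k)\le1/L$. Smoothness gives
$$f(x^{k+1})\le f(x^k)-\frac\gamma2\|\mu^k\|^2+\frac\gamma2\|e^k\|^2.$$
Rejected iterations do not move $x$. Summing, we get
$$\sum_{k<\nu\text{ accepted}}u_k\le2\kappa+\sum_{k<\nu}\eta_k. \tag{10}$$

**Rejected iterations.** After a rejection, $u_{k+1}=u_k/2$. After an acceptance, $s^{k+1}\ge s^k/2$ and
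$$\|\mu^{k+1}\|\le\|\mu^k\|+\|g^k\|\le2\|\mu^k\|+\|e^k\|,$$
so $u_{k+1}\le16u_k+4\eta_k$. Also $u_0\le2\kappa$, because $\|\nabla f(x^0)\|^2\le2L\Delta$. These recursions and Lemma 4.2 show, by induction on $J$, that $V$ and $E$ are finite. Summing the recursions gives
$$\sum_{k<\nu}u_k\le2\kappa+\frac12\sum_{k<\nu}u_k+16\sum_{k<\nu\text{ accepted}}u_k+4\sum_{k<\nu}\eta_k.$$
With (10), this yields
$$\sum_{k<\nu}u_k\le68\kappa+40\sum_{k<\nu}\eta_k. \tag{11}$$

**Number of iterations.** Every rejection has $\ell^k/N^k=1$. Every acceptance with $s^k>\varepsilon$ undoes an earlier doubling of $s$. There are at most $K$ acceptances with $s^k=\varepsilon$. Hence
$$\mathbb E[\nu]\le K+2A^2. \tag{12}$$

**Conclusion.** Put $X:=A^2+E^2$. Since $\varepsilon/s^k\le1$, (11) and (12) give $V^2\le\beta(K+68\kappa+40X)$. Lemma 4.2 then gives
$$X\le\frac{K+68\kappa+40X}{80}+1000q,$$
and so
$$X\le\frac K{40}+1.7\kappa+2000q\le\frac K2.$$

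By (12), $\mathbb E[\nu]\le2K$ for every $J$. Letting $J\to\infty$, the method stops almost surely and makes at most $2K$ iterations in expectation. The entries of $\mathcal X$ come from accepted iterations with $s^k=\varepsilon$. By (10) and monotone convergence,
$$\mathbb E\|\nabla f(\hat x)\|^2\le\frac{\varepsilon}{K}\Big(2\kappa+\frac K2\Big)\le\varepsilon.\qquad∎$$

## Appendix D: Proofs of the Lower Bounds

**Proof of Theorem 5.1.** Use Fact 2.1 with tolerance $4\varepsilon$. Choose a set $I$ of $n-q$ workers that maximizes $t^*(I)$ at this tolerance, and let the other workers stay silent.

Replacing $\varepsilon$ by $4\varepsilon$ multiplies each precision by at most $4$. Part 1 of the fact and (3) therefore imply $t^*_q\le4t^*(I)$. By part 2, with probability at least $1/2$, every point produced within $\Omega(\kappa t^*_q)$ seconds has $\|\nabla f\|^2>8\varepsilon$.

A correct method returns such a point with probability at most $1/8$, by Markov's inequality. So it runs past this deadline with probability at least $3/8$. ∎

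**Proof of Theorem 5.2.** Let $T$ be four times the claimed bound, and suppose that a method solves the problem in expected time at most $T/4$. Set $a=4\sqrt\varepsilon$, $p=a^2/\sigma^2\le1$ and $f(x;\xi)=\frac L2x^2-\xi x$.

In world $\pm$, let $\xi=\pm a/p$ with probability $p$ and $\xi=0$ otherwise. Then $f_\pm'(x)=Lx\mp a$, the variance is at most $\sigma^2$, and $f_\pm(0)-\inf f_\pm=8\varepsilon/L\le\Delta$.

Workers $i\le q/2$ stay silent in both worlds. For each other worker, draw independent sequences $U_i^+$ and $U_i^-$, each consisting of $\lfloor T/h_i\rfloor$ independent Bernoulli$(p)$ variables. Until time $T$, this worker follows the method using the samples $\frac ap(U_i^+-U_i^-)$.

Let $B^\pm:=\{i:U_i^\pm\ne0\}$. In world $+$, declare the workers of $B^-$ Byzantine. Conditional on all the $U_i^-$, this set is fixed and the remaining workers have correctly distributed samples. In world $-$, declare $B^+$ Byzantine in the same way. The server sees the same execution in both worlds until time $T$.

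The choice of $T$ gives $\mathbb E|B^\pm|\le q/16$, so $|B^\pm|\le q/2$ with probability at least $7/8$. When this holds for the declared set, there are at most $q$ Byzantine workers in total.

Let $\mathcal E_\pm$ be the event that the method stops by time $T$ with $|f'_\pm(\hat x)|<a$. Markov's inequality, applied to the running time and to $|f'_\pm(\hat x)|^2$, gives
$$\mathbb P(\mathcal E_\pm)\ge\frac78\Big(1-\frac14-\frac1{16}\Big)>\frac12.$$
The two events are disjoint, which is a contradiction. ∎

**Proof of Corollary 5.3.** Here $\lambda_i(t)=\lfloor t\rfloor\varepsilon/\sigma^2$ for $t\ge1$, and $n-32q\ge n/2$. Hence $t^*_{32q}\le\lceil2\sigma^2/(n\varepsilon)\rceil$, and Corollary 4.4 gives the upper bound.

For the lower bound, Theorem 5.2 gives $\Omega(\delta\sigma^2/\varepsilon)$. Now let all workers be honest. In time $T$ they make at most $nT$ oracle calls. Arjevani et al. (2023) construct instances on which any randomized method, with probability at least $1/2$, finds no point with $\|\nabla f\|^2\le8\varepsilon$ within $c'L\Delta\sigma^2/\varepsilon^2$ calls, for an absolute $c'>0$. As in the proof of Theorem 5.1, this gives expected time $\Omega(L\Delta\sigma^2/(n\varepsilon^2))$. ∎
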